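# A short proof of conservative subgroup separability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Masters–Zhang and Baker–Cooper theorem on separating subgroups of surface groups in finite covers that have no additional boundary components. It uses only the standard description of covers by permutations and elementary facts about transpositions.

## 1. Introduction

Let $F$ be a compact connected surface with nonempty boundary. A nontrivial element of $\pi_1F$ is *peripheral* if it is represented by a loop freely homotopic into $\partial F$. A cover of $F$ is *conservative* if it has the same number of boundary components as $F$.

**Theorem.** *Let $H\le\pi_1F$ be a finitely generated subgroup with no peripheral element, and let $B\subset\pi_1F\setminus H$ be finite. There is a connected finite-sheeted cover $p:\tilde F\to F$ such that:*

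- *(i) there is a compact, connected, $\pi_1$-injective subsurface $S\subset\tilde F$ with $p_*(\pi_1S)=H$;*
- *(ii) $p_*(\pi_1\tilde F)$ contains no element of $B$;*
- *(iii) $\tilde F\setminus S$ is connected, and $H_1(S)\to H_1(\tilde F)$ is injective;*
- *(iv) the cover is conservative.*

**Previous work.** Parts (i) and (ii) come from M. Hall's theorem [4]. For orientable $F$, Masters and Zhang [6, Theorem 9.1] proved the theorem without (iii), using folded graphs. Baker and Cooper [1] added (iii) and gave a shorter proof, which is the simplest I know of. Their published version also allows $F$ to be non-orientable.

Baker and Cooper first make $S$ non-separating, using a mod 2 homology cover and a least-area argument. They then remove excess boundary circles inductively, by four kinds of cut-and-paste operation called cross-joins. To keep the cuts away from $S$, they bound their lengths in a Riemannian metric and pass to a large cyclic cover before each step. These cyclic covers require (iii) to be maintained throughout.

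**What is new.** The contribution is the proof, which rests on three observations.

1. Part (iii) needs no construction. For the natural choice of $S$, it follows from (iv).
2. No large covers are needed to protect $S$. One unprotected point in each boundary cycle is enough, and Hall's construction already supplies it.
3. The boundary cycles can then be merged by changing each generator at most once. When $\partial F$ is connected, the change is a single explicit formula.

So the homology cover, the metric arguments, the tower of cyclic covers and the induction on excess boundary circles all disappear. As a by-product, the degree of the cover is linear in the size of the data.

**Borrowed ideas.** Completing a finite graph so that each boundary word has one cycle is the viewpoint of [6]. The twists below are the permutation form of the cross-joins of [1], where extra sheets and the division into two cases also appear. Lemma 1 is Hall's construction, as presented by Stallings [7]. Lemma 2 is a relative form of Gleason's lemma that every even permutation of $n$ points is a product of two $n$-cycles [5], [2]. Multiplying transpositions along a tree is classical [3]. None of these results is assumed below.

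Sections 2 and 3 prove the theorem for orientable $F$. Section 4 gives the small changes needed for non-orientable $F$.

## 2. Reduction to permutations

Permutations act on the right, so $\rho\sigma$ means "first $\rho$, then $\sigma$". A *cycle* of a permutation is an orbit, possibly a single point. A permutation is *transitive* if it has exactly one cycle.

The theorem is trivial for the disc, so we exclude it. Let $F$ be orientable, of genus $g$, with $k$ boundary circles. View $F$ as a disc with bands, that is, as a regular neighbourhood of a rose $R$. In the standard picture, the petals
$$a_1,b_1,\dots,a_g,b_g,\ c_1,\dots,c_{k-1}$$
form a free basis of $G=\pi_1F$. We call them the *generators*. The boundary circles run parallel to the loops $c_1,\dots,c_{k-1}$ and
$$c_k=c_1\cdots c_{k-1}[a_1,b_1]\cdots[a_g,b_g],\qquad\text{where } [a,b]=aba^{-1}b^{-1}.$$

A right $G$-set $X$ is a set with an arbitrary permutation for each generator. It determines a cover $F_X\to F$. The preimage of $R$ is the graph $R_X$ with vertex set $X$ and an edge labelled $a$ from $x$ to $xa$, for each $x\in X$ and each generator $a$. For finite $X$, the boundary circles of $F_X$ over the $i$-th boundary circle of $F$ correspond to the cycles of $c_i$ on $X$.

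Let $\Omega$ be the $G$-set of right cosets of $H$, with base point $o=H$. Write a finite generating set of $H$, and the elements of $B$, as words. Let $\Delta\subset R_\Omega$ be the finite connected graph formed by $o$ and the paths from $o$ that spell these words. Let $V$ be its vertex set. The loops of $\Delta$ at $o$ spell exactly the elements of $H$.

Call a finite $G$-set $X$ *admissible* if $V\subset X$ and $\Delta$ is a labelled subgraph of $R_X$. We do not require $R_X$ to be connected.

**Proposition.** *There is an admissible $G$-set on which each of $c_1,\dots,c_k$ is transitive.*

**Proof of the Theorem from the Proposition.** Take such a $G$-set $X$ and put $\tilde F=F_X$, based at $o$. This cover is connected and has $k$ boundary circles, which gives (iv). The path from $o$ spelling $\beta\in B$ lies in $\Delta$ and ends at $H\beta\ne o$, which gives (ii).

Let $S$ be a regular neighbourhood of $\Delta$ in the interior of $\tilde F$. Then $S$ deformation retracts to $\Delta$, and $\tilde F$ to $R_X$. The inclusion of a connected subgraph in a graph is injective on $\pi_1$ and on $H_1$. This gives (i) and the second half of (iii).

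Finally, $\tilde F\setminus R_X$ consists of half-open collars $N_1,\dots,N_k$ of the $k$ boundary circles. For $i<k$, every edge labelled $c_i$ has $N_i$ on one side and $N_k$ on the other. These edges do not all lie in $\Delta$, because they form a loop at $o$ spelling the peripheral element $c_i^{|X|}$. So all the collars lie in one component of $\tilde F\setminus\Delta$. Their union is dense, so $\tilde F\setminus\Delta$ is connected. Hence so is the homeomorphic space $\tilde F\setminus S$. ∎

## 3. Proof of the Proposition

We use two operations that preserve admissibility.

- *Adding sheets:* take the disjoint union with any finite $G$-set.
- *Twisting a generator $a$ by $\rho$:* replace the permutation $a$ by $\rho a$, where $\rho$ is a permutation fixing $V$ pointwise. This changes no edge that starts in $V$.

We also use the following familiar fact.

> **(M)** If $u$ and $v$ lie in different cycles of $\sigma$, then passing to $(u,v)\sigma$ merges these two cycles and leaves the others unchanged.

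### The starting point

**Lemma 1.** *Given finitely many peripheral elements, there is an admissible $G$-set on which none of them has a cycle contained in $V$.*

*Proof.* Write the given elements as words. Let $X\subset\Omega$ be the finite set consisting of $V$ and the vertices of all paths that start in $V$ and spell one of these words. Each generator $a$ restricts to a bijection $X\cap Xa^{-1}\to Xa\cap X$. Extend it arbitrarily to a permutation of $X$. This makes $X$ a $G$-set whose graph contains $\Delta$ and all those paths.

If $\gamma$ is one of the given elements and $v\in V$, then $v\gamma$ is therefore the same in $X$ as in $\Omega$. So a cycle of $\gamma$ contained in $V$ would give $Hh\gamma^n=Hh$ for some $h\in G$ and $n\ge1$. Then $h\gamma^nh^{-1}$ would be a peripheral element of $H$. ∎

### One boundary circle

Suppose $k=1$, so that $g\ge1$. Put $a=a_1$, $b=b_1$ and $s=aba^{-1}$. The boundary word is $c=st$, where the word $t$ does not involve $a$. Twisting $a$ by $\rho$ therefore replaces the permutation $c$ by
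$$c'=\rho s\rho^{-1}t=\rho\,(s\rho^{-1}s^{-1})\,c. \tag{1}$$
Here and below, $s$, $t$ and $c$ denote the permutations before the twist.

Take $X$ from Lemma 1, applied to $c$ and $s^{-1}cs$. Let $C_0,\dots,C_m$ be the cycles of $c$. Then $C_0s$ is a cycle of $s^{-1}cs$. So we can choose points $q_j\in C_j$ with
$$q_0s\notin V\qquad\text{and}\qquad q_1,\dots,q_m\notin V.$$

Add $m$ three-point $G$-sets, on each of which $b$ is a 3-cycle and the other generators act trivially. On each of them, $s$ is a 3-cycle and $c$ is the identity. Write the $j$-th one as $\{y_j,\ y_js,\ y_js^{-1}\}$. Now twist $a$ by
$$\rho=\prod_{j=1}^m\,(q_j,\ y_j)\,(q_0s,\ y_js),$$
which fixes $V$ pointwise.

We have $s\,(u,v)\,s^{-1}=(us^{-1},vs^{-1})$. So by (1), $c'$ is obtained by multiplying $c$ on the left, in some order, by the $4m$ transpositions
$$(q_0,\ y_j),\qquad (q_j,\ y_j),\qquad (q_0s,\ y_js),\qquad (q_js^{-1},\ y_js^{-1})\qquad(1\le j\le m).$$

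Regard these as the edges of a graph whose vertices are the cycles of $c$, namely $C_0,\dots,C_m$ and the $3m$ new fixed points. This graph is a tree. Indeed, the first two kinds of edge join $C_0$ to each $C_j$ by way of $y_j$, and the last two attach $y_js$ and $y_js^{-1}$ as leaves.

When the edges of a tree are inserted one at a time, in any order, each joins two different components. By (M), the cycles at each stage of the multiplication correspond to these components. Hence $c'$ is transitive, as required.

### Several boundary circles

**Lemma 2.** *Let $\sigma,\tau$ be permutations of a nonempty finite set $X$ with the same sign. Suppose that $W\subset X$ contains no cycle of either. Then there is a permutation $\rho$, fixing $W$ pointwise, such that $\rho\sigma$ and $\rho\tau$ are both transitive.*

*Proof.* We use induction on $|X\setminus W|$.

Suppose $|X\setminus W|\le2$. Then $\sigma$ and $\tau$ each have at most two cycles. They have the same number of cycles, because their signs agree. If this number is one, take $\rho=1$. If it is two, let $\rho$ exchange the two points of $X\setminus W$, and apply (M).

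Suppose $|X\setminus W|\ge3$, and fix $u\notin W$. Let $u_\sigma$ be the first of the points $u\sigma^{-1},u\sigma^{-2},\dots$ that lies outside $W$, and define $u_\tau$ likewise. Choose $z\notin W$ different from $u_\sigma$ and $u_\tau$. Put $\theta=(u,z)$, meaning the identity if $z=u$.

We claim that $W\cup\{u\}$ contains no cycle of $\theta\sigma$. Since $\theta\sigma$ agrees with $\sigma$ on $W$, such a cycle would pass through $u$ and have the form
$$u\mapsto z\sigma\mapsto z\sigma^2\mapsto\dots\mapsto z\sigma^n=u,$$
with all intermediate points in $W$. This says that $z=u_\sigma$, a contradiction. The same argument applies to $\theta\tau$.

By induction, some $\rho'$ fixing $W\cup\{u\}$ pointwise makes both $\rho'\theta\sigma$ and $\rho'\theta\tau$ transitive. Take $\rho=\rho'\theta$. ∎

Now suppose $k\ge2$. Take the $G$-set from Lemma 1, applied to $c_1,\dots,c_k$. Add a second copy of it and one fixed point, and call the result $X$. Then $|X|$ is odd, every element of $G$ acts as an even permutation, and $V$ still contains no cycle of any $c_i$.

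For $i<k$, the letter $c_i$ occurs exactly once in the word $c_k$. Let $d_i$ be the cyclic rotation of that word which begins with $c_i$. Twisting $c_i$ by $\rho$ replaces $c_i$ and $d_i$ by $\rho c_i$ and $\rho d_i$, and changes no other generator.

For $i=1,\dots,k-1$ in turn, apply Lemma 2 with $\sigma=c_i$, $\tau=d_i$ and $W=V$, and twist $c_i$ by the resulting $\rho$. This makes $c_i$ and $d_i$ transitive, and hence also $c_k$, which is conjugate to $d_i$.

The lemma applies at every step, because $c_i$ and $d_i$ are both even and have no cycle in $V$:

- The permutation $c_i$ has not yet been changed. At the first step, neither has $d_1=c_k$.
- At a later step, $d_i$ is transitive, since the previous step made $c_k$ transitive. So $d_i$ is even, as $|X|$ is odd, and its only cycle $X$ is not contained in $V$.

After the last step, all of $c_1,\dots,c_k$ are transitive. This proves the Proposition, and with it the Theorem for orientable $F$. ∎

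## 4. Two supplements

**Non-orientable surfaces.** Here the product of commutators in $c_k$ is replaced by $a_1^2\cdots a_g^2$. Section 2, Lemma 1 and the case $k\ge2$ never use the form of this product, so they are unchanged.

If $k=1$ and $g\ge2$, split off a Klein bottle and choose the rose so that $c=aba^{-1}b\,a_3^2\cdots a_g^2$. Again $c=st$, with $s=aba^{-1}$ and $t$ not involving $a$. On the three-point sets, let $a$ act as a transposition instead of trivially. On these sets $s=b^{-1}$ is a 3-cycle and $c$ is the identity, which is all the argument used.

If $k=g=1$, then $F$ is a Möbius band, $G=\langle a\rangle$ and $c=a^2$. So $H$ is trivial and $\Delta$ is a segment. Take $X=\mathbb Z/n$ with $n\ge|V|$ odd, where $a$ acts by adding $1$.

**The degree.** Let $r$ be the rank of $G$, and let $\ell$ be the total length of the words that define $\Delta$, so that $|V|\le\ell+1$. The words given to Lemma 1 have total length at most $4r$, where for $k=1$ we write $s^{-1}cs$ as $ts$. That lemma therefore produces at most $(4r+1)(\ell+1)$ points. Adding sheets multiplies their number by at most $4$. So the cover in the Theorem can be taken to have degree at most
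$$4(4r+1)(\ell+1).$$
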